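\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ev}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{{\small\bf A SHORT PROOF OF THE LAW OF LARGE NUMBERS\\
FOR DIFFUSIONS INTERACTING THROUGH THEIR RANKS}\footnote{%
{\it AMS subject classifications:} Primary 60J60; secondary 82C22, 35K55.\newline
{\it Keywords and phrases:} Rank-based diffusions, McKean--Vlasov equation,
porous medium equation, travelling wave, characteristic functions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
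We give short proofs of Shkolnikov's two theorems on large systems of
rank-based diffusions with stationary gaps. The empirical measure is shown
directly to converge to an explicit travelling wave, whose shape is read off
from the gaps and whose position is read off from the centre of mass. This
uses neither compactness nor uniqueness. Uniqueness for the limiting
McKean--Vlasov equation is then obtained from an energy estimate for
characteristic functions. It holds for bounded measurable nondegenerate
coefficients and every initial law, with no assumption on moments or densities.
\end{abstract}

\section{Introduction}

This article concerns the limit $N\to\infty$ in the particle system
\begin{equation}\label{pas}
dX_i(t)=\mu(F_{\gamma(t)}(X_i(t)))\,dt+\sigma(F_{\gamma(t)}(X_i(t)))\,dB_i(t),
\quad 1\le i\le N,
\end{equation}
for $t\in[0,T]$. Here $\gamma(t)=\frac1N\sum_i\delta_{X_i(t)}$, we write
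$F_\alpha$ for the distribution function of a probability measure $\alpha$,
the coefficients $\mu:[0,1]\to\rr$ and $\sigma:[0,1]\to(0,\infty)$ are Borel,
and the $B_i$ are independent Brownian motions. The system is well posed in
the weak sense by \cite{bp}. Shkolnikov \cite{sh} proved that, when the gaps
between the particles are stationary, all limits of the empirical measure
solve a McKean--Vlasov equation. Assuming that solutions of that equation
remain absolutely continuous, he also proved uniqueness and a law of large
numbers. In terms of distribution functions the equation reads
\begin{equation}\label{pme}
\partial_tF=\partial_x^2\,\Sigma(F)-\partial_x\Theta(F),\qquad
\Sigma(u)=\int_0^u\frac{\sigma(r)^2}{2}\,dr,\quad \Theta(u)=\int_0^u\mu(r)\,dr.
\end{equation}

The proof in \cite{sh} establishes tightness and passes to the limit in the
discontinuous coefficients by smoothing them. For uniqueness it uses the
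$L^p$ theory of parabolic equations and a theorem of Gilding \cite{gi}.
Dembo, Shkolnikov, Varadhan and Zeitouni \cite{dsvz} removed the stationarity
assumption by means of large deviations, again relying on \cite{gi}. The
simplest earlier approach known to us is that of Jourdain and Reygner
\cite{jr}, who treat i.i.d.\ initial positions and allow $\sigma$ to
degenerate. It consists of tightness, identification of the limit, and a
duality proof of uniqueness for (\ref{pme}) among laws with a first moment.
To return from (\ref{pme}) to the McKean--Vlasov equation, they exclude atoms
with the help of the superposition principle. The recent paper \cite{bs} also
proceeds by compactness and duality.

We take a different route. Every proof of the law of large numbers has to
find the limit of the initial configuration. When the gaps are stationary,
this single computation gives the shape of the configuration at all times.
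Its position is given by the centre of mass, which is a Brownian motion with
drift \cite{bfk,ip}. Thus we never pass to the limit in an equation. The
resulting wave is known as a solution of (\ref{pme}) from \cite{jr,jr2}. For
constant $\sigma$, Reygner \cite{re} proved convergence of the stationary
laws to its profile, using Laplace transforms.

For uniqueness we use the classical $H^{-1}$ estimate, see Brezis and
Crandall \cite{bc}. The inequality in our last step is the one in the proof
of Theorem 2.1 of Barbu and R\"ockner \cite{br}, where most of the work goes
into the regularity that justifies it. Here we test the equation with
$e^{\ii kx}$. This gives a scalar equation for each $k$, so that no regularity
is needed. The same test functions yield the required integrability and the
absence of atoms.

We keep the notation of \cite{sh}. Put $(\alpha,f)=\int f\,d\alpha$. The space
$M_1(\rr)$ of probability measures carries the metric of weak convergence
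\[
d(\alpha,\alpha')=\sup\{|(\alpha,f)-(\alpha',f)|:\ \|f\|_\infty+Lip(f)\le1\},
\]
and $C([0,T],M_1(\rr))$ carries the uniform metric. Let
$Y_1(t)\le\dots\le Y_N(t)$ be the ordered particles and
$M(N)=\lfloor N/2\rfloor+1$. Set
\[
R_i(t)=X_i(t)-Y_{M(N)}(0),\qquad
\rho^{(N)}(t)=\frac1N\sum_{i=1}^N\delta_{R_i(t)},
\]
and let ${\mathcal R}^{(N)}$ be the law of the path $\rho^{(N)}$. As in
\cite{sh}, in statements about these objects $\mu$ is strictly decreasing and
the gaps $(Y_{i+1}-Y_i)_{1\le i<N}$ start from their invariant distribution.
With $L_\alpha f=\mu(F_\alpha)f'+\frac12\sigma(F_\alpha)^2f''$, the
McKean--Vlasov equation is
\begin{equation}\label{mcv}
(\xi(t),f)-(\xi(0),f)=\int_0^t(\xi(s),L_{\xi(s)}f)\,ds,\qquad t\in[0,T].
\end{equation}
A \emph{solution} is a path $\xi\in C([0,T],M_1(\rr))$ which satisfies
(\ref{mcv}) for all $f\in C_c^\infty(\rr)$. Finally, for strictly decreasing
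$\mu$ and continuous $\sigma$ define
\begin{equation}\label{wave}
v=\Theta(1),\qquad h(u)=\Theta(u)-vu,\qquad
q(u)=\int_{1/2}^u\frac{\sigma(r)^2}{2h(r)}\,dr,
\end{equation}
and let $\xi^\infty(t)$ be the image of Lebesgue measure on $(0,1)$ under
$u\mapsto q(u)+vt$. The function $h$ is strictly concave and vanishes at $0$
and $1$, so it is positive in between.

\begin{theorem}\label{t1}
Let $\mu$ be strictly decreasing and $\sigma^2$ affine. Then the measures
$\xi^\infty(t)$ are absolutely continuous, $\xi^\infty$ satisfies
{\rm(\ref{mcv})} for all $f\in C_c^2(\rr)$, and
\begin{equation}\label{lln}
\lim_{N\to\infty}\ev\Big[\sup_{t\in[0,T]}d(\rho^{(N)}(t),\xi^\infty(t))\Big]=0.
\end{equation}
In particular, $\{{\mathcal R}^{(N)},\,N\in\nn\}$ is relatively compact, and
under each accumulation point, almost surely, {\rm(\ref{mcv})} holds for all
$f\in C_c^2(\rr)$ and all $t$.
\end{theorem}

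\begin{theorem}\label{t2}
Let $\mu$ and $\sigma$ be bounded and Borel, with $\inf\sigma>0$. Then for
every $\lambda\in M_1(\rr)$ there is at most one solution of {\rm(\ref{mcv})}
with $\xi(0)=\lambda$. If moreover $\mu$ is strictly decreasing and $\sigma^2$
is affine, then ${\mathcal R}^{(N)}$ converges weakly to the Dirac measure at
the unique solution started from the law $\lambda^\infty$ with quantile
function $q$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{sh}. The former
assumes in addition that $\mu\in C^1$ and $\mu'\le-\omega_0<0$. The latter
assumes that $\mu,\sigma\in C^2$, that $\lambda$ and the solutions are
absolutely continuous and, for the convergence, that $\mu$ is affine. If
$\mu'\equiv-\omega$ and $\sigma(u)^2=c_0+c_1u$, then $h(u)=\omega u(1-u)/2$ and
\[
q(u)=\frac{c_0}{\omega}\log(2u)-\frac{c_0+c_1}{\omega}\log(2-2u),
\]
so $\lambda^\infty$ is the initial law found in Proposition 3.1 of \cite{sh}.
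\end{remark}

\begin{remark}
Apart from textbook facts, the two proofs use only the well-posedness of
(\ref{pas}) and the invariant law of the gaps for fixed $N$. Both are also
taken as known in \cite{sh}. Stationarity is essential to our proof of
Theorem \ref{t1}. Other initial conditions are discussed in Remark \ref{gen}.
\end{remark}

Section 2 proves Theorem \ref{t1}. Section 3 shows that solutions have no
atoms at almost every time, and then proves Theorem \ref{t2}.

\section{Proof of Theorem 1.1}

We first state the result on the gaps. Fix $N\ge2$ and write $\mu_j=\mu(j/N)$,
$\sigma_j=\sigma(j/N)$ and $v_N=\frac1N\sum_{j=1}^N\mu_j$. Let $h_N$ be the
linear interpolation of the values
\[
h_N(i/N)=\frac1N\sum_{j=1}^i(\mu_j-v_N),\qquad 0\le i\le N.
\]
Suppose that $h_N(i/N)>0$ for $0<i<N$ and that $\sigma_{j+1}^2-\sigma_j^2$
does not depend on $j$. Both conditions hold in Theorem \ref{t1}. Then, by
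\cite[Theorem 1 and Section 5]{ip} (see \cite{pp} for constant $\sigma$), the
gap process has a unique invariant distribution, under which the gaps
$Y_{i+1}-Y_i$ are independent and exponential with means
\begin{equation}\label{mean}
m_i=\frac{\sigma_i^2+\sigma_{i+1}^2}{4N\,h_N(i/N)},\qquad 1\le i<N.
\end{equation}
Below, $C$ denotes constants depending only on $\mu$, $\sigma$ and $T$.

\begin{proof}[Proof of Theorem \ref{t1}]
1) \emph{The wave is a solution.} Since $q'=\sigma^2/(2h)$ is continuous and
positive, $\xi^\infty(t)$ is absolutely continuous and
$F_{\xi^\infty(t)}(q(u)+vt)=u$. Let $f\in C_c^2(\rr)$. From $h'=\mu-v$ and
$hq'=\sigma^2/2$ we get, for almost every $u$,
\[
\frac{d}{du}\big[h(u)f'(q(u)+vt)\big]=\big(L_{\xi^\infty(t)}f-vf'\big)(q(u)+vt).
\]
The bracket is locally Lipschitz on $(0,1)$ and tends to $0$ at both ends.
Integrating over $u$ gives
$(\xi^\infty(t),L_{\xi^\infty(t)}f)=v\,(\xi^\infty(t),f')=\frac{d}{dt}(\xi^\infty(t),f)$,
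which is (\ref{mcv}).

\medskip\noindent
2) \emph{The shape.} Set
\[
q_N(t,u)=Y_{\lceil Nu\rceil}(t)-Y_{M(N)}(t),\qquad
\epsilon_N=\int_0^1\ev|q_N(t,u)-q(u)|\,du.
\]
As $q_N(t,\cdot)$ is a function of the gaps at time $t$, the number
$\epsilon_N$ does not depend on $t$. We claim that $\epsilon_N\to0$.

Because $\mu$ is decreasing, $h_N$ is concave and $h_N\to h$ uniformly. Hence
$h_N(u)\ge2h_N(\frac12)\min(u,1-u)$ and $\inf_{N\ge2}h_N(\frac12)>0$, so that
\[
m_i\le\frac{C}{\min(i,N-i)}.
\]
Fix $u\in(0,1)$ and let $r=\min(u,1-u)$. Up to its sign, $q_N(t,u)$ is the sum
of the gaps between the ranks $M(N)$ and $\lceil Nu\rceil$. For the indices $i$
of these gaps, $i/N$ lies between $\frac12$ and $u$, so $\min(i,N-i)\ge Nr$.
By (\ref{mean}) and the convergence of Riemann sums, $\ev\,q_N(t,u)\to q(u)$.
The variance of $q_N(t,u)$ is $\sum m_i^2\le C^2/(Nr^2)$. Therefore
$\ev|q_N(t,u)-q(u)|\to0$. Moreover,
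\[
\ev|q_N(t,u)|\le2C\sum_{Nr\le i\le N}\frac1i\le2C\Big(1+\log\frac1r\Big),
\]
and in the limit $|q(u)|$ obeys the same bound. This bound is integrable in
$u$, so the claim follows by dominated convergence.

\medskip\noindent
3) \emph{The position.} Let $\bar X=\frac1N\sum_iX_i$. At each fixed time the
gaps are almost surely positive, so the drifts in (\ref{pas}) are a
permutation of $\mu_1,\dots,\mu_N$. By Fubini's theorem and the It\^o isometry,
$\bar X(t)-\bar X(0)-v_Nt$ has second moment at most $\|\sigma\|_\infty^2T/N$.
Also $\bar X(t)=Y_{M(N)}(t)+\int_0^1q_N(t,u)\,du$, and thus
\[
Z_N(t):=Y_{M(N)}(t)-Y_{M(N)}(0)
=\bar X(t)-\bar X(0)-\int_0^1\big(q_N(t,u)-q_N(0,u)\big)\,du.
\]
The measure $\rho^{(N)}(t)$ is the image of Lebesgue measure on $(0,1)$ under
$q_N(t,\cdot)+Z_N(t)$. Consequently, for each $t$,
\begin{equation}\label{fixed}
\begin{split}
\ev\,d(\rho^{(N)}(t),\xi^\infty(t))&\le\epsilon_N+\ev|Z_N(t)-vt|\\
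&\le3\epsilon_N+T|v_N-v|+\|\sigma\|_\infty\sqrt{T/N}\longrightarrow0.
\end{split}
\end{equation}

\medskip\noindent
4) \emph{Uniformity in time.} The coefficients are bounded, so the
Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\ev\sup_{t\in[s,s+\delta]}|X_i(t)-X_i(s)|^4\le C\delta^2,
\qquad 0\le s\le s+\delta\le T.
\end{equation}
Take $\delta=T/n$ and $t_j=j\delta$, and let
$D_j=\frac1N\sum_i\sup_{t\in[t_j,t_{j+1}]}|X_i(t)-X_i(t_j)|$. Then
\[
\sup_{t\in[0,T]}d(\rho^{(N)}(t),\xi^\infty(t))
\le\sum_{j<n}d(\rho^{(N)}(t_j),\xi^\infty(t_j))+\max_{j<n}D_j+|v|\delta.
\]
By Jensen's inequality $\ev D_j^4\le C\delta^2$, and so
$\ev\max_jD_j\le(CT\delta)^{1/4}$. Take expectations, let $N\to\infty$ using
(\ref{fixed}), and then let $n\to\infty$. This proves (\ref{lln}). Hence
${\mathcal R}^{(N)}\to\delta_{\xi^\infty}$ weakly, and the last assertion of
the theorem follows from step 1.
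\end{proof}

\section{Proof of Theorem 1.2}

We begin with a fact about the linear equation
\begin{equation}\label{fp}
(\xi(t),f)-(\xi(0),f)=\int_0^t\big(\xi(s),\,b(s,\cdot)f'+a(s,\cdot)f''\big)\,ds,
\qquad f\in C_c^\infty(\rr),
\end{equation}
where $a$ and $b$ are bounded Borel functions. Each solution of (\ref{mcv})
satisfies such an equation. Take $f(x)=\chi(x/n)e^{\ii kx}$, where
$\chi\in C_c^\infty(\rr)$ equals $1$ near $0$, and let $n\to\infty$. By
dominated convergence, the characteristic function $\phi_t$ of $\xi(t)$
satisfies
\begin{equation}\label{cf}
\phi_t(k)-\phi_0(k)=\int_0^t\!\!\int_\rr e^{\ii kx}
\big(\ii k\,b(s,x)-k^2a(s,x)\big)\,\xi(s)(dx)\,ds.
\end{equation}
The next proposition serves only to remove the absolute continuity hypothesis
of \cite{sh}; under that hypothesis it can be skipped. Its proof uses the
averaging from Wiener's lemma on the atoms of a measure.

\begin{prop}\label{atoms}
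If $\xi\in C([0,T],M_1(\rr))$ satisfies {\rm(\ref{fp})} and $a>0$ everywhere,
then $\xi(t)$ has no atoms for almost every $t$.
\end{prop}

\begin{proof}
Consider the bounded function
\[
J(k)=\int_0^T\!\!\iint a(s,x)\cos(k(x-y))\,\xi(s)(dx)\,\xi(s)(dy)\,ds.
\]
Inserting (\ref{cf}) into
$|\phi_T|^2-|\phi_0|^2=2\,\mathrm{Re}\int_0^T\overline{\phi_s}\,\partial_s\phi_s\,ds$
shows that $2k^2|J(k)|\le1+2T\|b\|_\infty|k|$. Hence
$\frac1n\int_0^nJ(k)\,dk\to0$. On the other hand,
$\frac1n\int_0^n\cos(kz)\,dk$ converges boundedly to $1_{\{z=0\}}$. Therefore
$\int_0^T\sum_xa(s,x)\,\xi(s)(\{x\})^2\,ds=0$.
\end{proof}

We also need a remark on Fourier transforms. For a right-continuous function
$g$ of bounded variation which vanishes at $\pm\infty$, put
\[
\hat g(k)=\frac{1}{-\ii k}\int_\rr e^{\ii kx}\,dg(x),\qquad k\ne0.
\]
If $g\in L^2(\rr)$, then $\hat g$ is its usual Fourier transform, because $dg$
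is the distributional derivative of $g$. Conversely, $\hat g\in L^2(\rr)$
implies $g\in L^2(\rr)$. Indeed, the inverse transform of $\hat g$ is an $L^2$
function with the same derivative as $g$. It differs from $g$ by a constant,
which is zero since $g$ vanishes at infinity.

\begin{proof}[Proof of Theorem \ref{t2}]
1) \emph{The equation for the difference.} In view of Theorem \ref{t1}, only
uniqueness has to be shown. Let $F_t$ and $G_t$ be the distribution functions
of two solutions with the same initial law, and set
\[
w_t=F_t-G_t,\qquad U_t=\Sigma(F_t)-\Sigma(G_t),\qquad V_t=\Theta(F_t)-\Theta(G_t).
\]
With $\kappa=\frac12\inf\sigma^2>0$ and
$K=\max(\|\mu\|_\infty,\frac12\|\sigma\|_\infty^2)$ we have
\begin{equation}\label{mono}
w_tU_t\ge\kappa w_t^2,\qquad |U_t|\le K|w_t|,\qquad |V_t|\le K|w_t|.
\end{equation}
If $\alpha$ has no atoms, then $F_\alpha$ maps $\alpha$ to the uniform law on
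$(0,1)$. It follows that $\mu(F_\alpha)\,d\alpha=d\Theta(F_\alpha)$ and
$\frac12\sigma(F_\alpha)^2\,d\alpha=d\Sigma(F_\alpha)$. By Proposition
\ref{atoms} this applies to both solutions at almost every time. Subtracting
their equations (\ref{cf}) and dividing by $-\ii k$, we obtain
\begin{equation}\label{ode}
\hat w_t(k)=\int_0^t\big(\ii k\hat V_s(k)-k^2\hat U_s(k)\big)\,ds,\qquad k\ne0.
\end{equation}
The total variations of $w_s$, $U_s$ and $V_s$ are at most $2$, $2K$ and $2K$.
These numbers bound $|k\hat w_s|$, $|k\hat U_s|$ and $|k\hat V_s|$, so
\[
|\hat w_t(k)|\le\min\big(2/|k|,\;2KT(1+|k|)\big).
\]
Thus $w_t$ is bounded in $L^2(\rr)$ uniformly in $t$. By (\ref{mono}), so are
$U_t$ and $V_t$.

\medskip\noindent
2) \emph{The energy estimate.} Consider the bounded function
\[
E(t)=\int_\rr\frac{|\hat w_t(k)|^2}{1+k^2}\,dk.
\]
For each $k\ne0$, equation (\ref{ode}) gives
$|\hat w_t|^2=2\,\mathrm{Re}\int_0^t\overline{\hat w_s}\,(\ii k\hat V_s-k^2\hat U_s)\,ds$.
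The $L^2$ bounds of step 1 allow us to use Fubini's theorem, and we get
\[
E(t)=2\int_0^t\mathrm{Re}\int_\rr\overline{\hat w_s}\,
\Big(-\hat U_s+\frac{\hat U_s+\ii k\hat V_s}{1+k^2}\Big)\,dk\,ds.
\]
By Plancherel's theorem and (\ref{mono}), we have
$\int\overline{\hat w_s}\,\hat U_s\,dk\ge\kappa\|\hat w_s\|_2^2$ and
$\|\hat U_s\|_2+\|\hat V_s\|_2\le2K\|\hat w_s\|_2$. The fraction above has
modulus at most $(|\hat U_s|+|\hat V_s|)/\sqrt{1+k^2}$. Hence the
Cauchy--Schwarz inequality yields
\[
E(t)\le2\int_0^t\Big(-\kappa\|\hat w_s\|_2^2+2K\|\hat w_s\|_2\sqrt{E(s)}\Big)\,ds
\le\frac{2K^2}{\kappa}\int_0^tE(s)\,ds.
\]
Gronwall's lemma gives $E\equiv0$. By right-continuity, $F_t=G_t$ for every $t$.
\end{proof}

\begin{remark}\label{gen}
The following is not needed for the two theorems. It shows that this section
also shortens the argument of \cite{jr} for other initial conditions, as long
as $\sigma>0$. Let $\mu$ and $\sigma$ be continuous, and assume only that the
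measures $\ev\gamma(0)$, $N\in\nn$, are tight. Then the laws of $\gamma$ are
tight, and each accumulation point is carried by solutions of (\ref{mcv}).

Indeed, by (\ref{bdg}) and Kolmogorov's criterion, the means of the random
measures $\frac1N\sum_i\delta_{X_i(\cdot)}$ on $C([0,T],\rr)$ are tight. Random
probability measures on a Polish space with tight means are tight
\cite[proof of Proposition 2.2]{sz}. Taking time marginals is continuous, so
the laws of $\gamma$ are tight. By the occupation time formula for $X_i-X_j$,
ties occupy a null set of times. Hence, for $f\in C_c^2(\rr)$, It\^o's formula
and Doob's inequality show that
\[
\sup_{t\le T}\Big|(\xi(t),f)-(\xi(0),f)-\int_0^t\!\!\int_0^1
\Big(\mu(u)f'+\frac{\sigma(u)^2}{2}f''\Big)\big(F_{\xi(s)}^{-1}(u)\big)\,du\,ds\Big|
\]
tends to $0$ in probability when $\xi=\gamma$. This expression is continuous
in $\xi$, because weak convergence implies convergence of quantile functions
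almost everywhere. So it vanishes almost surely under each accumulation point,
for all $f$ at once by separability. This is (\ref{fp}), where $b(s,x)$ and
$a(s,x)$ are the means of $\mu$ and $\sigma^2/2$ under the uniform law on the
possibly degenerate interval $[F_{\xi(s)}(x-),F_{\xi(s)}(x)]$. Proposition
\ref{atoms} turns it into (\ref{mcv}).

Together with Theorem \ref{t2}, this gives a solution for every $\lambda$, and
the law of large numbers whenever $\gamma(0)\to\lambda$ in probability. Since
the $R_i$ also solve (\ref{pas}), it covers Remark 1.3 of \cite{sh} for
continuous coefficients.
\end{remark}

\end{document}
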